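\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Htr}{Htr}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\gr}{gr}
\newcommand{\op}{\mathrm{o}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Bim}[2]{{}_{#1}\mathrm{Mod}_{#2}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}

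\title[Bimodule duality and transcendence degree]
{Bimodule duality and the transcendence degree\\ of skew subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16K40; Secondary 16E65, 16E40, 16S32}
\keywords{Homological transcendence degree, division algebra, Weyl skew
field, bimodule duality, Auslander condition, rigid dualizing complex}

\begin{document}

\begin{abstract}
An extension of finitely generated fields is finite exactly when the two
fields have the same transcendence degree. Yekutieli and Zhang defined a
homological transcendence degree for division algebras. Their work leaves
open whether it has the same property, and whether an arbitrary division
subalgebra of a Weyl skew field has a rigid dualizing complex. We answer
both questions affirmatively for all division subalgebras of stratiform
simple artinian rings and of quotient division rings of enveloping
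algebras of finite-dimensional Lie algebras. This covers the Weyl skew
fields, the quantum skew fields, the division rings of polycyclic-by-finite
groups, and Artin's list of noncommutative surfaces. The proof combines
the bimodule duality of Lauritzen and Thomsen with a Nullstellensatz for
bimodules. We also show that in any twisted Calabi--Yau division algebra
with noetherian enveloping algebra, a division subalgebra of infinite
index has smaller homological transcendence degree.
\end{abstract}

\maketitle

\section{Introduction}

For a division algebra $D$ over a field $k$, put
$$
 D^e=D\otimes_kD^{\op},\qquad \Htr D=\injdim D^e .
$$
The number $\Htr D$ is the \emph{homological transcendence degree} of
Yekutieli and Zhang \cite{YZ}. For a finitely generated field it is the
usual transcendence degree. Following \cite{YZ}, call $D$ \emph{rigid of
dimension $n$} if $\Ext^i_{D^e}(D,D^e)$ vanishes for $i\ne n$ and is
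one-dimensional over $D$ on both sides for $i=n$. Then $D$ has a rigid
dualizing complex, and it resembles the function field of an
$n$-dimensional variety.

Every subfield of a finitely generated field is again a function field,
and it has finite index exactly when it has full transcendence degree.
For a noncommutative ``function field'' $D$ and division subalgebras
$E\subseteq F\subseteq D$, this suggests two questions.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Is $E$ rigid?
\item Is $\Htr E=\Htr F$ equivalent to $F$ being finite-dimensional
over $E$?
\end{enumerate}
Some hypothesis on $D$ is necessary, since (2) fails in a free skew field
(Remark~\ref{rem:limits}).

Several invariants have been proposed for comparing a division algebra
with its subalgebras. Gelfand and Kirillov \cite{GK} and Zhang
\cite{Zhang} defined real-valued invariants by growth, and Bell
\cite{Bell} used a variant of Zhang's invariant to prove Small's
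conjecture on commutative subfields. Resco \cite{Resco} and Stafford
\cite{Stafford} studied dimensions of tensor products. Schofield
\cite{Stratiform} introduced the stratiform rings and their length, and
proved that a noncommutative division subalgebra of the first Weyl skew
field has finite index \cite[Corollary~35]{Stratiform}. Yekutieli and
Zhang \cite{YZ} computed $\Htr$ and proved rigidity for many division
algebras with a known presentation. Recently Lauritzen and Thomsen
\cite[Theorem~7.4]{LT} proved that a subalgebra of \emph{finite} index
in a twisted Calabi--Yau division algebra is rigid of the same dimension.
A subalgebra of infinite index comes with no presentation. To our
knowledge, both questions have been open already for the second Weyl skew
field.

We answer both questions affirmatively for the Weyl skew fields and for
the other classes listed below.

\subsection{Main results}

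We call an algebra $A$ \emph{absolutely Auslander} if the rings
$A\otimes_kL$, for all division $k$-algebras $L$, are noetherian and
Auslander--Gorenstein of bounded injective dimension. This property is
easy to verify in examples, and it passes to every division subalgebra
(Proposition~\ref{prop:closure}).

Theorem~\ref{thm:rigid} says that an absolutely Auslander division
algebra $E$ is rigid of dimension $\Htr E$. Theorem~\ref{thm:index} says
that for an inclusion $E\subseteq D$ of such algebras, $\Htr E\le\Htr D$,
with equality exactly when the index is finite. Together they answer (1)
and (2) when $D$ is any of the following (Corollary~\ref{cor:examples}):
\begin{itemize}
\item a Weyl skew field $D_n(k)$ or, in characteristic zero, the quotient
division ring of the differential operators on a smooth affine variety;
\item a quantum skew field, or the quotient division ring of any iterated
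Ore extension of $k$;
\item $Q(U(\mathfrak g))$ for a finite-dimensional Lie algebra
$\mathfrak g$;
\item $Q(k[\Gamma])$ for a torsion-free polycyclic-by-finite group
$\Gamma$;
\item a division ring on Artin's list of noncommutative surfaces;
\item any division subalgebra of a stratiform simple artinian ring.
\end{itemize}
Theorem~\ref{thm:strebel} needs no Auslander condition. It shows that
infinite index lowers the dimension in every twisted Calabi--Yau division
algebra. This is an analogue of Strebel's theorem on Poincar\'e duality
groups \cite{Strebel}. We do not decide whether every division algebra
with noetherian enveloping algebra is rigid.

The main tool is the duality formula of \cite{LT}. If $X$ is an
$(E,L)$-bimodule that is finite-dimensional over $L$, then, under a
finiteness hypothesis on $E$,
$$
 \Ext^i_{E\otimes L^{\op}}(X,E\otimes L^{\op})
 \cong \Hom_{L^{\op}}(X,L)\otimes_E\Ext^i_{E^e}(E,E^e).
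$$
In \cite{LT} the right-hand side is understood and the formula is used to
compare indices. We read it in the other direction: one well-behaved $X$,
over any $L$, determines the unknown groups $\Ext^i_{E^e}(E,E^e)$. The
Auslander condition supplies bimodules of finite length, and the problem
is to show that they are finite-dimensional. In the related arguments of
Levasseur \cite{Levasseur} and of Brown and Zhang
\cite[Lemma~6.1]{BrownZhang}, this step comes from a grading or from a
Cohen--Macaulay hypothesis. We have neither. Instead we enlarge $L$,
using Cohn's embedding theorems, until an infinite-dimensional bimodule
acquires infinite length.

\section{Preliminaries}
\label{sec:prelim}

The field $k$ is arbitrary. Algebras, homomorphisms and bimodules are
over $k$, subalgebras contain the identity, and $\otimes$ means
$\otimes_k$. The word noetherian refers to both sides. A module is of
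type $\FP_\infty$ if it has a resolution by finitely generated projective
modules.

For a finitely generated left or right module $M$ over a noetherian ring
$R$, write
$$
 M^{[i]}=\Ext^i_R(M,R),\qquad j(M)=\inf\{i: M^{[i]}\ne0\}.
$$
The ring $R$ is \emph{Auslander--Gorenstein} if it has finite injective
dimension on both sides and $j(N)\ge i$ for every such $M$, every $i$,
and every submodule $N\subseteq M^{[i]}$. The two injective dimensions
are then equal. The next lemma is standard.

\begin{lemma}
\label{lem:top}
Let $R$ be Auslander--Gorenstein of injective dimension $\mu$, and let
$M\neq0$ be finitely generated. Then $j(M)\le\mu$. If $j(M)=\mu$, then
$M$ has finite length and $(M^{[\mu]})^{[\mu]}\cong M$.
\end{lemma}

\begin{proof}
Since $R$ has finite injective dimension on both sides,
$\mathrm{RHom}_R(-,R)$ is a duality on bounded complexes with finitely
generated cohomology. In particular $j(M)\le\mu$. The modules with
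$j\ge\mu$ are closed under submodules and quotients
\cite[\S4]{Levasseur}. For them only $\Ext^\mu$ can be nonzero, so
$(-)^{[\mu]}$ is an exact duality between such left and right modules.
It turns a strictly descending chain in $M$ into a strictly ascending
chain in the noetherian module $M^{[\mu]}$.
\end{proof}

\begin{lemma}
\label{lem:descent}
Let $S\subseteq R$ be rings such that $R$ is free as a left and as a
right $S$-module.
\begin{enumerate}
\item For a left $S$-module $M$ of type $\FP_\infty$,
$$
 \Ext^i_S(M,S)\otimes_SR\cong\Ext^i_R(R\otimes_SM,R).
$$
\item If $R$ is noetherian, then so is $S$, and
$j(R\otimes_SM)=j(M)$ for finitely generated $M$.
\item If $R$ is Auslander--Gorenstein, then so is $S$, and
$\injdim S\le\injdim R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), tensor a resolution of $M$ by finitely generated projectives
with $R$ and use flatness on both sides. Extension of one-sided ideals is
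injective by faithful flatness, which gives the first claim of (ii). The
second follows from (i). By (i) and Baer's criterion,
$\injdim S\le\injdim R$. Finally, if $N\subseteq M^{[i]}$, then
$N\otimes_SR\subseteq(R\otimes_SM)^{[i]}$, so
$j(N)=j(N\otimes_SR)\ge i$. The same arguments apply to right modules.
\end{proof}

Let $E$ and $L$ be division algebras, and put $C=E\otimes L^{\op}$. We
identify left $C$-modules with the category $\Bim EL$ of
$(E,L)$-bimodules, and right $C$-modules with $\Bim LE$. Finite
generation, $j(Y)$ and $Y^{[i]}$ always refer to this module structure.
Thus $(-)^{[i]}$ interchanges $\Bim EL$ and $\Bim LE$. Put
$$
 T_i(E)=\Ext^i_{E^e}(E,E^e)\in\Bim EE .
$$
If $T_i(E)$ is one-dimensional on both sides, it is isomorphic to the
twisted bimodule $E_\nu$ for an automorphism $\nu$ of $E$. A division
algebra is \emph{twisted Calabi--Yau of dimension $d$} if it is rigid of
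dimension $d$ and has a finite bimodule resolution by finitely generated
projectives.

For $X\in\Bim EL$, put $X^r=\Hom_{L^{\op}}(X_L,L_L)\in\Bim LE$. We use
the following result of Lauritzen and Thomsen.

\begin{lemma}[{\cite[Lemma~4.2(ii)]{LT}}]
\label{lem:duality}
Suppose that $E$ is of type $\FP_\infty$ over $E^e$ and that
$X\in\Bim EL$ is finite-dimensional over $L$. Then, for every $i$,
$$
 \Ext^i_C(X,C)\cong X^r\otimes_ET_i(E)\qquad\text{in }\Bim LE .
$$
\end{lemma}

The hypothesis on $E$ holds whenever $E^e$ is noetherian. Choosing a left
$E$-basis of $T_i(E)$, we obtain
\begin{equation}
 \dim_L\bigl({}_L\Ext^i_C(X,C)\bigr)
 =\dim_L(X_L)\cdot\dim_E({}_ET_i(E)).
 \label{eq:dimension}
\end{equation}

\section{Absolutely Auslander algebras}
\label{sec:absolute}

\begin{definition}
An algebra $A$ is \emph{absolutely Auslander} if there is an integer $N$
such that $A\otimes L$ is noetherian and Auslander--Gorenstein of
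injective dimension at most $N$ for every division algebra $L$. The least
such $N$ is denoted by $n(A)$.
\end{definition}

Since $A^{\op}\otimes L=(A\otimes L^{\op})^{\op}$, the algebra $A^{\op}$
is then absolutely Auslander too, and $n(A^{\op})=n(A)$. The field $k$ is
absolutely Auslander with $n(k)=0$.

\begin{proposition}
\label{prop:closure}
Let $A$ be absolutely Auslander. Then so are the following algebras:
\begin{enumerate}
\item the matrix algebras $M_s(A)$;
\item the Ore extensions $A[t;\sigma,\delta]$, where $\sigma$ is an
automorphism;
\item the localizations of $A$ at two-sided Ore sets of regular elements;
\item the algebras $B$ with an exhaustive nonnegative filtration such
that $\gr B\cong A$;
\item the division subalgebras of $A$;
\item the simple artinian algebras $B\supseteq A$ that are finitely
generated as left or right $A$-modules, if $A$ is simple artinian.
\end{enumerate}
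\end{proposition}

\begin{proof}
The constructions in (i)--(iv) commute with $-\otimes L$, and each of
them preserves noetherian Auslander--Gorenstein rings. For (i) this is
Morita invariance, for (ii) it is a theorem of Ekstr\"om \cite{Ekstrom},
and for (iv) it is a theorem of Bj\"ork \cite{Bjork}. For (iii), note
that $\Ext^i(-,R)$ commutes with localization on finitely generated
modules, and that every submodule of a localized module is a
localization. The injective dimension grows by at most one in (ii) and
does not grow in the other cases.

For (v), let $E\subseteq A$ be a division subalgebra. Then $A$ is free
over $E$ on both sides, so $A\otimes L$ is free over $E\otimes L$ on both
sides. Lemma~\ref{lem:descent} applies.

For (vi), we may pass to opposite algebras and assume that $B_A$ is
finitely generated. Write $A=M_a(E)$ and $B=M_b(F)$ with division
algebras $E$ and $F$. Left multiplication embeds $B$, and hence $F$, in
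$\End(B_A)\cong M_s(E)$ for some $s$. Now apply (v) to $E$, (i) to
$M_s(E)$, (v) to $F$, and (i) to $B$.
\end{proof}

\section{A Nullstellensatz for bimodules}
\label{sec:points}

A nonzero finitely generated module over a commutative ring has a
one-dimensional quotient after passing to a suitable residue field. The
following lemma is a version of this fact for bimodules. The division
algebra that it produces is very large, which is why all $L$ are allowed
in the definition above.

\begin{lemma}
\label{lem:points}
Let $E$ and $L$ be division algebras, and let $0\ne Y\in\Bim EL$. There
are a division algebra $L'\supseteq L$ and a surjection
$$
 Y\otimes_LL'\longrightarrow X\qquad\text{in }\Bim E{L'}
$$
with $\dim_{L'}(X_{L'})=1$.
\end{lemma}

\begin{proof}
We use three theorems of Cohn. The coproduct of two division rings over
a common subfield is a free ideal ring \cite[\S5.3]{CohnSkew}. The tensor
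ring of any bimodule over a division ring is a free ideal ring
\cite[\S2.6]{CohnFir}. Every free ideal ring embeds in a division ring
that it generates \cite[\S7.5]{CohnFir}.

By the first and third, there is a division ring $F$ generated by copies
of $E$ and $L$ that agree on $k$. Since $k$ commutes with the generators,
$F$ is a $k$-algebra. Put $V=F\otimes_EY\otimes_LF$. By the second and
third theorems, the tensor ring
$$
 F\oplus V\oplus(V\otimes_FV)\oplus\cdots
$$
embeds in a division ring $L'$ that it generates. Again $k$ is central in
$L'$.

Let $X$ be $L'$, with $E\subseteq F\subseteq L'$ acting by left
multiplication. The map $Y\to X$, $y\mapsto1\otimes y\otimes1$, is an
injective homomorphism of $(E,L)$-bimodules. It extends to a nonzero map
$Y\otimes_LL'\to X$ in $\Bim E{L'}$. This map is surjective because $X$
is one-dimensional over $L'$.
\end{proof}

\begin{proposition}
\label{prop:finite}
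Let $E$ be an absolutely Auslander division algebra, and let $L$ be any
division algebra. If $Y$ is a finitely generated object of $\Bim EL$ or
of $\Bim LE$ with $j(Y)\ge n(E)$, then $Y$ is finite-dimensional over
$L$.
\end{proposition}

\begin{proof}
Passing to opposite algebras interchanges the two cases, so let
$Y\in\Bim EL$. Suppose that $Y$ is infinite-dimensional over $L$. Put
$L_0=L$ and $Y_0=Y$. Given $Y_s\in\Bim E{L_s}$ of infinite dimension over
$L_s$, Lemma~\ref{lem:points} gives a division algebra
$L_{s+1}\supseteq L_s$ and a sub-bimodule
$$
 Y_{s+1}\subset Y_s\otimes_{L_s}L_{s+1}
$$
of codimension one over $L_{s+1}$. Then $Y_{s+1}$ is again
infinite-dimensional, so the construction continues indefinitely.

The union $L_\infty=\bigcup_sL_s$ is a division algebra. The bimodules
$Y_s\otimes_{L_s}L_\infty$ form a strictly descending chain in
$Y_\infty=Y\otimes_LL_\infty$, so $Y_\infty$ has infinite length over
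$C_\infty=E\otimes L_\infty^{\op}$.

On the other hand, $C_\infty$ is Auslander--Gorenstein and is free over
$C=E\otimes L^{\op}$ on both sides, and $Y_\infty=C_\infty\otimes_CY$. By
Lemma~\ref{lem:descent},
$$
 j(Y_\infty)=j(Y)\ge n(E)\ge\injdim C_\infty .
$$
Lemma~\ref{lem:top} now shows that $Y_\infty$ has finite length, a
contradiction.
\end{proof}

\section{Rigidity}
\label{sec:rigid}

\begin{theorem}
\label{thm:rigid}
Let $E$ be an absolutely Auslander division algebra, and put $n=n(E)$.
Then $\Htr E=n$, and there is an automorphism $\nu$ of $E$ such that
$$
 T_i(E)\cong
 \begin{cases}
  0,&i\ne n,\\
  E_\nu,&i=n.
 \end{cases}
$$
In particular, $E$ is rigid of dimension $\Htr E$.
\end{theorem}

\begin{proof}
Choose $L$ such that $C=E\otimes L^{\op}$ has injective dimension $n$,
and a finitely generated right $C$-module $M$ with $X=M^{[n]}\ne0$. The
Auslander condition gives $j(X)\ge n$. Hence $X^{[i]}=0$ for $i\ne n$,
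and $X^{[n]}\ne0$ by Lemma~\ref{lem:top}. By
Proposition~\ref{prop:finite}, $X\in\Bim EL$ is finite-dimensional over
$L$. Since $E^e$ is noetherian, Lemma~\ref{lem:duality} applies and gives
$$
 X^{[i]}\cong X^r\otimes_ET_i(E).
$$
As $X^r\ne0$, we conclude that $T_i(E)\ne0$ if and only if $i=n$. Thus
$\injdim E^e\ge n$. The reverse inequality holds by the definition of
$n$, so $\Htr E=n$.

Put $T=T_n(E)=E^{[n]}$. It is a finitely generated $E^e$-module, and
$j(T)\ge n$ by the Auslander condition. The two cases of
Proposition~\ref{prop:finite}, with $L=E$, show that
$$
 p=\dim_E({}_ET)\qquad\text{and}\qquad q=\dim_E(T_E)
$$
are finite. By Lemma~\ref{lem:top} we have $T^{[n]}\cong E$. Applying
\eqref{eq:dimension} with $L=E$ and $X=T$ gives $1=qp$. Hence $p=q=1$,
and $T\cong E_\nu$ for some $\nu$.
\end{proof}

\begin{corollary}
\label{cor:CY}
An absolutely Auslander division algebra $E$ is twisted Calabi--Yau if
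and only if it has finite projective dimension over $E^e$.
\end{corollary}

\begin{proof}
The ring $E^e$ is noetherian, so finite projective dimension gives a
finite resolution by finitely generated projectives. Now apply
Theorem~\ref{thm:rigid}. The converse is part of the definition.
\end{proof}

\section{Indices and transcendence degree}
\label{sec:index}

For an inclusion $E\subseteq D$ of division algebras, write
$$
 [D:E]_\ell=\dim_E({}_ED),\qquad [D:E]_r=\dim_E(D_E).
$$
The ring $D^e$ is free over $E^e$ on both sides, and
$D^e\otimes_{E^e}M\cong D\otimes_EM\otimes_ED$ for $M\in\Bim EE$.

\begin{theorem}
\label{thm:index}
Let $D$ be an absolutely Auslander division algebra, and let
$E\subseteq D$ be a division subalgebra. Then $E$ is rigid and
$\Htr E\le\Htr D$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Htr E=\Htr D$;
\item $[D:E]_r<\infty$;
\item $[D:E]_\ell<\infty$.
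\end{enumerate}
When they hold, the two indices coincide.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:closure}(v), $E$ is absolutely Auslander, so
Theorem~\ref{thm:rigid} applies to both $E$ and $D$. Put $m=\Htr E$ and
$n=\Htr D$. Consider the cyclic $D^e$-module $N=D\otimes_ED$. Its
dimension as a right $D$-vector space is $[D:E]_r$.
Lemma~\ref{lem:descent}(i) gives
\begin{equation}
 N^{[i]}\cong D\otimes_ET_i(E)\otimes_ED .
 \label{eq:induced}
\end{equation}
Hence $j(N)=m$, and $m\le n$ by Lemma~\ref{lem:top}.

If $m=n$, then $j(N)=n(D)$, and Proposition~\ref{prop:finite} shows that
$N$ is finite-dimensional as a right $D$-vector space. Thus (i) implies
(ii).

Conversely, suppose that $[D:E]_r<\infty$. By Lemma~\ref{lem:duality},
$N^{[i]}\cong N^r\otimes_DT_i(D)$, which is nonzero only for $i=n$.
Hence $m=n$. The left $D$-dimension of $N^{[n]}$ is $[D:E]_r$ by
\eqref{eq:dimension}. It is also $[D:E]_\ell$ by \eqref{eq:induced},
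because $T_n(E)\cong E_\nu$. Thus (ii) implies (i), (iii), and the
equality of the indices.

Applying what we have proved to $E^{\op}\subseteq D^{\op}$ shows that
(iii) implies (i).
\end{proof}

\begin{remark}
Once rigidity is known, the equality of the two finite indices also
follows from \cite[Theorem~7.3]{LT}. The new points in
Theorem~\ref{thm:index} are the rigidity of subalgebras of infinite index
and the implication from (i) to (ii).
\end{remark}

\section{Subalgebras of twisted Calabi--Yau division algebras}
\label{sec:strebel}

The Auslander condition is not known for all twisted Calabi--Yau division
algebras. The implication from (i) to (ii) above still holds for them,
by an argument modelled on \cite{Strebel}.

\begin{theorem}
\label{thm:strebel}
Let $D$ be a twisted Calabi--Yau division algebra of dimension $d$, and
let $E\subseteq D$ be a division subalgebra with $[D:E]_r=\infty$. Then
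$$
 \Ext^i_{E^e}(M,E^e)=0\qquad(i\ge d)
$$
for every $E^e$-module $M$ of type $\FP_\infty$. If $D^e$ is noetherian,
then $\Htr E<\Htr D=d$.
\end{theorem}

\begin{proof}
Let $P_\bullet\to D$ be a projective $D^e$-resolution of length $d$. For
any $N\in\Bim DD$, the complex $P_\bullet\otimes_DN$ is a projective
resolution of $N$. Consequently $D^e$ has global dimension at most $d$,
and $\Htr D=d$ because $T_d(D)\ne0$. It also follows that
\begin{equation}
 \Tor_i^{D^e}(V,N)\cong\Tor_i^{D^e}(N\otimes_DV,D)
 \label{eq:tor}
\end{equation}
for every $V\in\Bim DD$.

Take $N=D\otimes_EM\otimes_ED$. We claim that \eqref{eq:tor} vanishes for
$i=d$. Put $Z=M\otimes_EV$, so that $N\otimes_DV=D\otimes_EZ$. By Van den
Bergh duality \cite{VdB}, there is an automorphism $\sigma$ of $D$ such
that
$$
 \Tor_d^{D^e}(D\otimes_EZ,D)\cong
 \{z\in D\otimes_EZ: az=z\sigma(a)\text{ for all }a\in D\}.
$$
Suppose that the right-hand side contains some $z\ne0$. There is a
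smallest right $E$-subspace $W\subseteq D$ with $z\in W\otimes_EZ$, and
$W$ is nonzero and finite-dimensional over $E$. For $a\in D^\times$, the
corresponding subspace for $az$ is $aW$. Since $az=z\sigma(a)$ lies in
$W\otimes_EZ$, we get $aW\subseteq W$. Hence $W=D$, contrary to
$[D:E]_r=\infty$. This proves the claim.

Thus $N$ has flat dimension less than $d$. Being of type $\FP_\infty$, it
has projective dimension less than $d$, so $\Ext^i_{D^e}(N,D^e)=0$ for
$i\ge d$. Lemma~\ref{lem:descent}(i) and faithful flatness give the first
assertion.

If $D^e$ is noetherian, then so is $E^e$, and every cyclic $E^e$-module
is of type $\FP_\infty$. Baer's criterion gives $\Htr E<d$.
\end{proof}

The following consequence has the form of Small's conjecture proved in
\cite{Bell}, with the Gelfand--Kirillov dimension replaced by the
Calabi--Yau dimension. It involves no growth condition.

\begin{corollary}
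\label{cor:small}
Let $D$ be a twisted Calabi--Yau division algebra of dimension $d$ that
is infinite-dimensional over its center. Then every commutative subfield
of $D$ containing $k$ has transcendence degree less than $d$.
\end{corollary}

\begin{proof}
Otherwise $D$ contains a rational function field $K=k(x_1,\ldots,x_d)$.
The Koszul complex shows that $K$ is of type $\FP_\infty$ over $K^e$ and
that $T_d(K)\ne0$. By Theorem~\ref{thm:strebel}, $[D:K]_r<\infty$. Then
$D$ embeds in a matrix algebra over $K$ and satisfies a polynomial
identity. By Kaplansky's theorem it is finite-dimensional over its
center, a contradiction.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Examples of absolutely Auslander division algebras}

\begin{example}[Stratiform rings]
\label{ex:stratiform}
A simple artinian algebra is \emph{stratiform} \cite{Stratiform} if it is
reached from $k$ by finitely many steps of two kinds: passing to a finite
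simple artinian extension, and passing from $A$ to the quotient ring of
an Ore extension $A[t;\sigma,\delta]$. By
Proposition~\ref{prop:closure}(ii), (iii) and (vi), every stratiform ring
is absolutely Auslander.

In particular, this applies to finitely generated fields and to the
quotient division rings of iterated Ore extensions of them. These include
the Weyl skew fields and the quantum skew fields. They also include, in
characteristic zero, the quotient division ring of the differential
operators on a smooth affine integral variety. Indeed, that division ring
is $Q(K[\partial_1,\ldots,\partial_m])$, where $K$ is the function field
and the $\partial_i$ are the derivations dual to a transcendence basis.
\end{example}

\begin{example}[Group algebras]
\label{ex:groups}
Let $\Gamma$ be a torsion-free polycyclic-by-finite group. Then
$k[\Gamma]$ is a noetherian domain \cite{KLM}. Choose a normal
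poly-$\mathbb Z$ subgroup $\Gamma_0$ of finite index. The algebra
$k[\Gamma_0]$ is an iterated skew Laurent extension of $k$, and
$Q(k[\Gamma])$ is finite over $Q(k[\Gamma_0])$. Hence $Q(k[\Gamma])$ is
stratiform.
\end{example}

\begin{example}[Enveloping algebras]
\label{ex:Lie}
If $\mathfrak g$ is a finite-dimensional Lie algebra, then
$\gr U(\mathfrak g)$ is a polynomial ring. By
Proposition~\ref{prop:closure}(ii), (iv) and (iii), $Q(U(\mathfrak g))$
is absolutely Auslander.
\end{example}

\begin{example}[Artin's list]
\label{ex:Artin}
Let $k$ be algebraically closed of characteristic zero. We take Artin's
list in the form given in \cite[\S3]{BIR} and \cite[\S8.8]{LT}. Apart
from the Sklyanin division rings, its members are finite over a finitely
generated field or are quotient division rings of Ore extensions of such
a field, so they are stratiform. A Sklyanin division ring on the list is
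the fixed ring of an involution of $Q(k(C)[t;\sigma])$, where $C$ is an
elliptic curve and $\sigma$ is a translation (see \cite[\S3]{BIR}, where
this is attributed to Van den Bergh). It is therefore absolutely
Auslander by Proposition~\ref{prop:closure}(v).
\end{example}

\subsection{Subalgebras of the examples}

\begin{corollary}
\label{cor:examples}
Let $A$ be one of the algebras in
Examples~\ref{ex:stratiform}--\ref{ex:Artin}, and let
$E\subseteq F\subseteq A$ be division subalgebras. Then $E$ and $F$ are
rigid, and $\Htr E\le\Htr F<\infty$. Equality holds if and only if $F$ is
finite-dimensional over $E$ on one side, or equivalently on both sides.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:closure}(v), $F$ is absolutely Auslander. Apply
Theorems~\ref{thm:rigid} and~\ref{thm:index}.
\end{proof}

In particular, a chain of division subalgebras of an absolutely Auslander
division algebra $D$ has at most $\Htr D$ steps of infinite index. The
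invariant also bounds the size of centralizers.

\begin{corollary}
\label{cor:centralizer}
Let $D$ be an absolutely Auslander division algebra. Let $E,F\subseteq D$
be division subalgebras that commute elementwise, and suppose that $E$
has center $k$. Then
$$
 \Htr E+\Htr F\le\Htr D .
$$
Equality holds if and only if the division subalgebra generated by $E$
and $F$ has finite index in $D$.
\end{corollary}

\begin{proof}
The algebra $B=E\otimes F$ is simple, so multiplication embeds it in $D$.
It is noetherian because $E$ is absolutely Auslander. Thus $B$ is an Ore
domain, and $G=Q(B)$ is the division subalgebra generated by $E$ and $F$.

Put $s=\Htr E+\Htr F$. Tensoring finitely generated projective bimodule
resolutions of $E$ and $F$ gives one of $B$. By the K\"unneth formula and
Theorem~\ref{thm:rigid}, $\Ext^i_{B^e}(B,B^e)$ vanishes for $i\ne s$ and
is a twist of $B$ for $i=s$. Ore localization is flat and
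$G\otimes_BG=G$, so
$$
 T_i(G)\cong G\otimes_B\Ext^i_{B^e}(B,B^e)\otimes_BG .
$$
Hence $T_s(G)\ne0$, and $\Htr G=s$ by Theorem~\ref{thm:rigid}. Now apply
Theorem~\ref{thm:index} to $G\subseteq D$.
\end{proof}

\begin{corollary}
\label{cor:low}
Let $k$ be algebraically closed, and let $E$ be an absolutely Auslander
division algebra. If $\Htr E=0$, then $E=k$. If $\Htr E=1$, then $E$ is
the function field of a curve.
\end{corollary}

\begin{proof}
In the first case, apply Theorem~\ref{thm:index} to $k\subseteq E$. In
the second, choose $a\in E\setminus k$. Then $\Htr k(a)=1$, so $E$ is
finite over $k(a)$. As in the proof of Corollary~\ref{cor:small}, $E$ is
finite over its center $Z$. The field $Z(a)\subseteq E$ is finite over
$k(a)$, so it is the function field of a curve. Since $E$ is finite over
$Z$, the same is true of $Z$. Tsen's theorem gives $E=Z$.
\end{proof}

When $\Htr D=2$, Corollary~\ref{cor:low} and Theorem~\ref{thm:index} show
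that every noncommutative division subalgebra of $D$ has finite index.
For $D=D_1(k)$ this recovers Schofield's result
\cite[Corollary~35]{Stratiform} over algebraically closed fields.

\begin{remark}
\label{rem:limits}
Two examples show the limits of these results.
\begin{enumerate}
\item Let $D$ be the free skew field on $x$ and $y$. It has projective
dimension one over $D^e$, so $\Htr D\le1$. The subfield $k(x)$ has
infinite index, although $\Htr k(x)=1$. Thus Theorem~\ref{thm:index}
fails for general division algebras.
\item Let $k$ have characteristic $p$, and let $a\in k\setminus k^p$. The
field $E=k(a^{1/p})$ is stratiform, but it has infinite projective
dimension over $E^e\cong E[t]/(t^p)$. Thus ``rigid'' cannot be replaced
by ``twisted Calabi--Yau'' in Theorem~\ref{thm:rigid}. We do not know
whether every division subalgebra of $D_n(\mathbb C)$ is twisted
Calabi--Yau. By Corollary~\ref{cor:CY}, only the finiteness of the
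projective dimension is in question.
\end{enumerate}
\end{remark}

\end{document}
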